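\documentclass[10pt,a4paper]{article}
\usepackage{amsmath,amsthm,amssymb}

\theoremstyle{definition}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}

\newcommand\Pf{\operatorname{Pf}}
\newcommand\ASM{\mathcal{A}}
\newcommand\GL{\mathbf{GL}}
\newcommand\Symp{\mathbf{Sp}}
\newcommand\Orth{\mathbf{O}}
\newcommand\DD{\mathsf{D}}
\newcommand\PP{\mathsf{P}}
\newcommand\ii{\mathrm{i}}
\newcommand{\br}[1]{\langle #1\rangle}

\title{Symmetry Classes of Alternating Sign Matrices,\\
Classical Group Characters and\\ Macdonald--Koornwinder Polynomials}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Okada expressed many of Kuperberg's partition functions for symmetry classes of alternating sign matrices by characters of classical groups, when the weight $x$ of an entry $-1$ is $1$, $2$ or $3$. We complete his theorem at $x=1$ and extend it to other weights. The one class missing from his list consists of the off-diagonally and off-antidiagonally symmetric matrices. We express its partition function by symplectic characters, count the class by an explicit single sum, and show that no product formula exists. For arbitrary $x$, we identify the partition functions of three Pfaffian classes with products of Macdonald or Koornwinder polynomials. For the determinant classes we give character formulae at all roots of unity $a$ with $a^4\ne1$, where $x=(a+a^{-1})^2$, and we determine when a formula of Okada's shape exists.
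\end{abstract}

\section{Introduction}

A square matrix with entries in $\{0,1,-1\}$ is an \emph{alternating sign matrix} (ASM) if the nonzero entries of each row and each column read $1,-1,1,\dots,-1,1$. The number of $n\times n$ ASMs was conjectured by Mills, Robbins and Rumsey and established by Zeilberger \cite{Z} and Kuperberg \cite{K1}.

We consider the following classes.
\begin{itemize}
\item HTS, QTS: invariant under a half turn, respectively a quarter turn.
\item VS, VHS: symmetric in the vertical axis, respectively in both axes.
\item OS: symmetric in the main diagonal, which consists of zeros.
\item OOS: symmetric in both diagonals, which consist of zeros.
\item VOS: symmetric in the vertical axis and in the main diagonal, which consists of zeros apart from the center.
\item U, UU, VHP, UOS: the variants with U-turn boundaries defined in \cite{K2}.
\end{itemize}
We write $\ASM^\circledast_n$ for the set of matrices of order $n$ in the class $\circledast$. Its \emph{$x$-enumeration} $A^\circledast_n(x)$ gives weight $x$ to each orbit of $-1$s not forced by the symmetry.

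Kuperberg \cite{K2} obtained determinant and Pfaffian formulae for the associated partition functions. Okada \cite{O} evaluated them by characters. Let $\delta(r)=(r,r-1,\dots,1)$, and let $\delta(r,s)$ be the partition formed by the parts of $\delta(r)$ and $\delta(s)$.

\begin{theorem}[Okada]\label{okada}
The ASMs, the HTSASMs of order $2n$, the QTSASMs of order $4n$, and the classes VS, VHS, OS, VOS, U, UU, VHP and UOS are counted by products of dimensions of irreducible representations of classical groups, up to powers of $2$ and $3$. For example,
$$
V_n:=\#\ASM^{\rm VS}_{2n+1}=\#\ASM^{\rm OS}_{2n}
=3^{-n(n-1)}\dim\Symp_{4n}(\delta(n-1,n-1))
=\prod_{i=1}^n\frac{(6i-2)!}{(2n+2i)!}.
$$
\end{theorem}

Some of the underlying character formulae are also due to Stroganov and Razumov \cite{Str,RS1}. Okada gave further ones for $x=2,3$, in several cases only after identifying the two sets of spectral parameters. Later work at $x=1$ treated the classes of odd order \cite{RS2,RS3,BFK,ABF}, and a Pfaffian formula is now known for diagonally symmetric ASMs \cite{BFKo}. The class OOS of order $4n$ is absent from Theorem~\ref{okada}. It is recorded in \cite[\S1.2]{BFK} as having no known or conjectured simple formula.

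Our first result fills this gap. Put $(z)_k=z(z+1)\cdots(z+k-1)$. We say that a positive sequence $(A_n)$ \emph{has a product formula} if, for some $d\ge1$, an iterate of the operation $A_n\mapsto A_{n+d}/A_n$ yields a rational function of $n$ on some residue class modulo $d$. The sequences in Theorem~\ref{okada} are of this kind.

\begin{theorem}\label{oos}
For all $n\ge1$,
$$
\#\ASM^{\rm OOS}_{4n}=V_n^2\,\frac{(\frac56)_n}{2\,(\frac23)_n}
\Bigl(1+\sum_{k=0}^n s_k\Bigr),\qquad
s_k=(-1)^k(1-4k)\frac{(-\frac12)_k(-\frac13)_k(\frac13)_k}{k!\,(\frac16)_k(\frac56)_k}.
$$
This sequence, which begins $2,\,18,\,1508,\,944452$, is asymptotic to
$\frac{3\Gamma(2/3)}{2\Gamma(5/6)}\,n^{1/6}V_n^2$. It has no product formula.
\end{theorem}

Our second result removes the restriction on $x$ for the classes QTS, UOS and VOS. Characters are replaced by the Macdonald polynomials $P_\lambda$ and the Koornwinder polynomials $K_\lambda$ on the curve $q=t^{-3}$.

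\begin{theorem}\label{allx}
Let $x=2+t+t^{-1}\neq4$, and put
$$
\nu=(2n-2,2n-2,2n-4,2n-4,\dots,0,0),\qquad \delta=(2n-1,2n-2,\dots,0).
$$
With $q=t^{-3}$ and all $2n$ variables equal to $1$, we have
\begin{align*}
A^{\rm QTS}_{4n}(x)&=(4-x)^{-2n(n-1)}P_\nu P_\delta,&
A^{\rm VOS}_{8n+1}(x)&=(4-x)^{-n(4n-3)}K_\nu K_\delta(1,t^{-1}),\\
A^{\rm UOS}_{8n}(x)&=(4-x)^{-4n(n-1)}K_\nu K_\delta(-t^{-1},-1),&
A^{\rm VOS}_{8n+3}(x)&=(4-x)^{-n(4n-3)}K_\nu K_\delta(t^{-2},t).
\end{align*}
The arguments of $K_\delta$ are the Koornwinder parameters $t_0,t_1$. The values do not depend on the parameters that are not shown.
\end{theorem}

Our third result concerns the determinant classes at roots of unity. Given $N\ge2$, let
$$
\lambda(n,p)=\bigl(n^p,(n-1)^{N-1},\dots,2^{N-1},1^{N-1}\bigr)\qquad(0\le p\le N-1),
$$
where exponents are multiplicities.

\begin{theorem}\label{cyclo}
Let $t=a^2$ and $x=2+t+t^{-1}$, and suppose that $t^2$ has finite order $N\ge2$. Let $\vec z$ consist of $n$ copies of $(1,t^3,t^5,\dots,t^{2N-3})$, and put $\varepsilon=(-1)^{N-1}t^N$. Then
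$$
A^{\rm VS}_{2n+1}(x)=\varepsilon^{\binom n2}(x/N)^{n(n-1)}\,\Symp(\lambda(n,0);\vec z).
$$
If $t$ has odd order $N=2k+1$ and $\gamma=(-1)^ka^N/(a+a^{-1})$, then also
\begin{align*}
A^{\rm HTS}_{2n}(x)&=\gamma^{-n}(x/N)^{n(n-1)}\,\GL(\lambda(n,0);\vec z)\,\GL(\lambda(n,k);\vec z),\\
A^{\rm VHS}_{4n+1}(x)&=A^{\rm VS}_{2n+1}(x)\,\gamma^{n}(x/N)^{n^2}\,\Symp(\lambda(n,k);\vec z,t^2,t^4,\dots,t^{2k}),\\
A^{\rm VHS}_{4n+3}(x)&=A^{\rm VS}_{2n+1}(x)\,\gamma^{-n}(x/N)^{n^2}\,\Symp(\lambda(n,k);\vec z,1,t^2,\dots,t^{2k-2}).
\end{align*}
Here $\GL(\lambda;\cdot)$ and $\Symp(\lambda;\cdot)$ are irreducible characters, and the rank of the group is the number of arguments.
\end{theorem}

These three theorems come from identities in which all spectral parameters are independent. Section~2 states those identities, together with a converse and a formula for $t$ of even order. Section~3 develops the tools, Section~4 contains the proofs, and Section~5 lists what remains open.

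\section{Partition functions and characters}

We use the notation
$$
\sigma(z)=z-z^{-1},\quad [z]=z+z^{-1},\quad t=a^2\ne1,\quad x=2+[t],\quad\kappa=4-x,\quad \ii=\sqrt{-1}.
$$
The spectral parameters are $x_i,y_i$, and $X_i=x_i^2$, $Y_i=y_i^2$. To treat two cases together, we put $\br Z=Z$ in \emph{type A} and $\br Z=[Z]$ in \emph{type C}. In either type let
\begin{gather*}
\Delta(\vec Z)=\prod_{i<j}(\br{Z_i}-\br{Z_j}),\qquad
R(\vec Z,\vec W)=\prod_{i,j}(\br{Z_i}-\br{W_j}),\\
Q(X,Y)=(\br X-\br{tY})(\br X-\br{Y/t}).
\end{gather*}
Note that $Q$ is a symmetric quadratic polynomial in $\br X,\br Y$. For a function $L(X,Y)$, symmetric in the second formula, define
\begin{align*}
\DD_n[L]&=\frac{\prod_{i,j=1}^nQ(X_i,Y_j)}{\Delta(\vec X)\Delta(\vec Y)}
\det\left(\frac{L(X_i,Y_j)}{Q(X_i,Y_j)}\right)_{1\le i,j\le n},\\
\PP_n[L]&=\frac{\prod_{1\le i<j\le2n}Q(X_i,X_j)}{\Delta(\vec X)}
\Pf\left(\frac{(\br{X_i}-\br{X_j})L(X_i,X_j)}{Q(X_i,X_j)}\right)_{1\le i,j\le 2n}.
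\end{align*}
A superscript indicates the type. We also need
\begin{gather*}
L_{b,c}(X,Y)=\frac{\sigma(ab/c)[X]+\sigma(ac/b)[Y]-\sigma(a^2)[bc/a]}{\sigma(a)},\\
E_{ij}=1-[t]X_iX_j+X_i^2X_j^2,\qquad M_{ij}=\frac{X_j-X_i}{E_{ij}},\qquad
F=\prod_{1\le i<j\le2n}M_{ij}^{-1}.
\end{gather*}
The determinant partition functions are
\begin{align*}
A&=\kappa^{-\binom n2}\textstyle\prod_i(x_iy_i)^{1-n}\,\DD^A_n[1],&
A_{\rm V}&=\kappa^{-n(n-1)}\DD^C_n[1],\\
A^{(2)}_{\rm HT}&=\kappa^{-\binom n2}\textstyle\prod_i(x_iy_i)^{-n}\,\DD^A_n[X+Y],&
A^{(2)}_{\rm UU}(b,c)&=\kappa^{-n^2}\DD^C_n[L_{b,c}].
\end{align*}
The Pfaffian partition functions are
\begin{align*}
A^{(1)}_{\rm QT}&=\kappa^{-n(n-1)}\textstyle\prod_ix_i^{2-2n}\,\PP^A_n[1],&
A^{(1)}_{\rm UO}&=\kappa^{-2n(n-1)}\PP^C_n[1],\\
A^{(2)}_{\rm QT}&=\kappa^{-n(n-1)}\textstyle\prod_ix_i^{1-2n}\,\PP^A_n[X+Y],&
A^{(2)}_{\rm UO}(c)&=\kappa^{-n(2n-1)}\PP^C_n[L_{c,c}],
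\end{align*}
and
\begin{align*}
A_{\rm O}&=\kappa^{-n(n-1)}\textstyle\prod_ix_i^{2-2n}\;F\Pf(M_{ij}),\\
A^{(2)}_{\rm OO}&=\kappa^{-n(n-1)}\textstyle\prod_ix_i^{1-2n}\;F\Pf\bigl((1+X_iX_j)M_{ij}\bigr).
\end{align*}

These are the functions of \cite[\S2]{O}, except that we take $b=c$ in $A^{(2)}_{\rm OO}$, omit the constant $\bigl(\sigma(a^2)^2/\sigma(b/a)\sigma(c/a)\bigr)^n$ from $A^{(2)}_{\rm UU}$, and omit its value at $b=c$ from $A^{(2)}_{\rm UO}$. To compare the two forms, use
\begin{gather*}
\sigma(ax_i/y_j)\sigma(ay_j/x_i)=-Q^A(X_i,Y_j)/X_iY_j,\\
\sigma(ax_i/y_j)\sigma(ay_j/x_i)\sigma(ax_iy_j)\sigma(a/x_iy_j)=Q^C(X_i,Y_j).
\end{gather*}
The entries of Kuperberg's matrices $M_{\rm U}$ and $M_{\rm UU}$ become $-\sigma(X_i)\sigma(Y_j)/Q^C$ and $\sigma(a)\sigma(X_i)\sigma(Y_j)L_{b,c}/Q^C$. Those of $M^{(1)}_{\rm UO}$ and $M^{(2)}_{\rm UO}$ are $[X_i]-[X_j]$ times these, with $\vec y=\vec x$ and $b=c$.

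\begin{theorem}[Kuperberg \cite{K2}; see {\cite[Theorem~2.2]{O}}]\label{kup}
When all spectral parameters equal $1$,
\begin{align*}
A^{\rm HTS}_{2n}(x)&=A\,A^{(2)}_{\rm HT},&
A^{\rm VS}_{2n+1}(x)&=2^{-n}A^{\rm U}_{2n}(x)=A_{\rm V},\\
A^{\rm VHS}_{4n+1}(x)&=A_{\rm V}A^{(2)}_{\rm UU}(a,a),&
A^{\rm VHS}_{4n+3}(x)&=A_{\rm V}A^{(2)}_{\rm UU}(a^{-1},a^{-1}),\\
A^{\rm UU}_{4n}(x)&=\kappa^nA_{\rm V}A^{(2)}_{\rm UU}(\ii,\ii),&
A^{\rm VHP}_{4n+2}(x)&=(-1)^nA_{\rm V}A^{(2)}_{\rm UU}(a,a^{-1}),\\
A^{\rm QTS}_{4n}(x)&=A^{(1)}_{\rm QT}A^{(2)}_{\rm QT},&
A^{\rm UOS}_{8n}(x)&=\kappa^nA^{(1)}_{\rm UO}A^{(2)}_{\rm UO}(\ii),\\
A^{\rm VOS}_{8n+1}(x)&=A^{(1)}_{\rm UO}A^{(2)}_{\rm UO}(a),&
A^{\rm VOS}_{8n+3}(x)&=A^{(1)}_{\rm UO}A^{(2)}_{\rm UO}(a^{-1}),\\
A^{\rm OS}_{2n}(x)&=A_{\rm O},&
A^{\rm OOS}_{4n}(x)&=A_{\rm O}A^{(2)}_{\rm OO}.
\end{align*}
\end{theorem}

We begin with the class OOS. Put
$$
\chi_{2n}=\Symp_{4n}(\delta(n-1,n-1);\cdot),\qquad
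\chi_{2n-1}=\Symp_{4n-2}(\delta(n-1,n-2);\cdot),
$$
where $\chi_1=1$. At $a=e^{\pi\ii/3}$, Okada's formula for $A_{\rm O}$ \cite[Theorem~2.5(2)]{O} reads
\begin{equation}\label{okO}
F\Pf(M_{ij})=(X_1\cdots X_{2n})^{n-1}\chi_{2n}(\vec X).
\end{equation}

\begin{theorem}\label{oo}
Let $a=e^{\pi\ii/3}$, and let $\vec X^{(i)}$ be $\vec X$ with $X_i$ removed. Then
$$
A^{(2)}_{\rm OO}=\frac{(-1)^n3^{-n(n-1)}}{(x_1\cdots x_{2n})^3}
\Bigl(\chi_{2n}(\vec X)-\sum_{i=1}^{2n}X_i^{1-n}\chi_{2n-1}(\vec X^{(i)})
\prod_{j\ne i}\frac{E_{ij}}{1-X_i/X_j}\Bigr).
$$
\end{theorem}

Next we recall the polynomials of Macdonald \cite[Chapter~VI]{M} and Koornwinder \cite{Ko} in $2n$ variables. Let $\mathcal M_\lambda$ be the space of symmetric polynomials in $\br{X_1},\dots,\br{X_{2n}}$ whose total degree in the first $l$ variables is at most $\lambda_1+\dots+\lambda_l$ for every $l$. In type A we also require homogeneity of degree $|\lambda|$. Let $T_i$ be the shift $X_i\mapsto qX_i$, and put
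\begin{gather*}
\mathcal H^A=\sum_i\prod_{j\ne i}\frac{tX_i-X_j}{X_i-X_j}\,T_i,\qquad
\mathcal H^C=\sum_i\sum_{\pm}\Phi_i(\vec X^{\pm1})(T_i^{\pm1}-1),\\
\Phi_i(\vec X)=\frac{\prod_{r=0}^3(1-t_rX_i)}{(1-X_i^2)(1-qX_i^2)}
\prod_{j\ne i}\frac{(1-tX_iX_j)(1-tX_i/X_j)}{(1-X_iX_j)(1-X_i/X_j)}.
\end{gather*}
These operators act triangularly on the monomial basis of $\mathcal M_\lambda$. The matrix entries are Laurent polynomials in the parameters, and the diagonal entries are
$$
d^A_\mu=\sum_iq^{\mu_i}t^{2n-i},\qquad
d^C_\mu=\sum_i\Bigl(\frac{t_0t_1t_2t_3}{q}\,t^{4n-i-1}(q^{\mu_i}-1)+t^{i-1}(q^{-\mu_i}-1)\Bigr).
$$
The polynomials $P_\lambda(\vec X;q,t)$ and $K_\lambda(\vec X;q,t;t_0,t_1,t_2,t_3)$ are the eigenvectors in $\mathcal M_\lambda$ in which $\vec X^\lambda$ has coefficient $1$.

\begin{theorem}\label{mac}
Let $t,c,t_0,\dots,t_3$ be indeterminates. The specializations on the right below are well defined, and
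\begin{align*}
\PP^A_n[1]&=P_\nu(\vec X;t^{-3},t),&
\PP^C_n[1]&=K_\nu(\vec X;t^{-3},t;t_0,t_1,t_2,t_3),\\
\PP^A_n[X+Y]&=P_\delta(\vec X;t^{-3},t),&
\PP^C_n[L_{c,c}]&=K_\delta(\vec X;t^{-3},t;c^2/t,c^{-2},t_2,t_3).
\end{align*}
\end{theorem}

In particular the right-hand sides are Laurent polynomials in $t$ and $c^2$. Numerical values, as in Theorem~\ref{allx}, are substituted into these Laurent polynomials.

The proof uses the wheel condition of Feigin, Jimbo, Miwa and Mukhin \cite{FJMM}, which Kasatani \cite{Ka} extended to Koornwinder polynomials. Pasquier \cite{P} observed that $\PP^A_n[1]$ satisfies this condition, so the identity for $P_\nu$ is implicit in \cite{FJMM,P}. The identity for $K_\nu$ is its counterpart in the setting of \cite{Ka}. The wheel condition alone does not determine the other two Pfaffians. Related Jack polynomials occur in \cite{BH}, and Fonseca and Balogh \cite{FB} used wheel conditions for higher spin partition functions.

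For the determinant partition functions we assume $a^4\ne1$. When $t^2$ has finite order $N$, let $\Omega=(t^3,t^5,\dots,t^{2N-3})$, which has $N-2$ entries. Write $\Omega\vec Y$ for the list of all $\omega Y_j$ with $\omega\in\Omega$. With $\varepsilon=(-1)^{N-1}t^N$, put
$$
G=\prod_{1\le i<j\le n}
\frac{\varepsilon\,(\br{Y_i^N}-\br{Y_j^N})}
{(\br{Y_i}-\br{Y_j})(\br{Y_i}-\br{t^2Y_j})(\br{Y_i}-\br{t^{-2}Y_j})}.
$$
In Okada's case $a=e^{\pi\ii/3}$ we have $\Omega=(1)$ and $G=1$.

\begin{theorem}\label{roots}
Suppose that $t^2$ has finite order $N\ge2$.
\begin{enumerate}
\item[(1)] If $c^2=b^2t^{2p+1}$ with $1\le p\le N-1$, then
$$
G^C\,\DD^C_n[L_{b,c}]\prod_{j=1}^nh(Y_j)
=\Symp(\lambda(n,p);\vec X,\Omega\vec Y,b^2t,b^2t^3,\dots,b^2t^{2p-1}),
$$
where $h(Y)=\dfrac{(-1)^pc}{abt^p[a]}\prod_{i=1}^{p-1}([Y]-[b^2t^{2i}])$.
\item[(2)] If $t$ has odd order $N=2k+1$ and $\gamma=(-1)^ka^N/[a]$, then
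$$
G^A\,\DD^A_n[X+Y]\prod_{j=1}^n\gamma Y_j^{k-1}=\GL(\lambda(n,k);\vec X,\Omega\vec Y).
$$
\item[(3)] The product $G\,\DD_n[1]$ equals $\Symp(\lambda(n,0);\vec X,\Omega\vec Y)$ in type C, and $\GL(\lambda(n,0);\vec X,\Omega\vec Y)$ in type A.
\end{enumerate}
\end{theorem}

If $c^2=b^2t$, then $L_{b,c}=\pm[a]([Y]-[b^2])$, so this case reduces to (3).

The hypotheses of Theorem~\ref{roots} are sharp in the following sense. Say that $L$ has a \emph{formula of Okada's shape} if there are finite lists $\Omega,\vec w$ of nonzero complex numbers such that, for every $n$,
\begin{equation}\label{shape}
\chi(\vec X,\Omega\vec Y,\vec w)=C(\vec y)\prod_{i=1}^nh(x_i)\cdot\DD_n[L].
\end{equation}
Here $C$ and $h$ are nonzero rational functions, and $\chi$ is an irreducible character; all three may depend on $n$. The group is general linear in type A. In type C it is symplectic or orthogonal, and spin characters are allowed.

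\begin{theorem}\label{converse}
Let $a^4\ne1$. If one of $1$, $X+Y$, $L_{b,c}$ has a formula of Okada's shape, then $a$ is a root of unity. When $a$ is a root of unity, such a formula always exists for $L=1$. It exists for $X+Y$ if and only if $t$ has odd order, and for $L_{b,c}$ if and only if $(c/b)^2$ is an odd power of $t$.
\end{theorem}

For $t$ of even order, this excludes five of the determinants in Theorem~\ref{kup}. They too are characters once each $x_i$ is allowed to appear twice. Note that $L_{a,1/a}(X,Y)=L_{1/a,a}(Y,X)$.

\begin{theorem}\label{even}
Suppose that $t$ has order $2N\ge4$, and put $l=\lfloor(N-1)/2\rfloor$. Choose a row of the table
$$
\begin{array}{c|c|c|c|c|c}
L&\text{group}&e&e'&\vec w&\vec w'\\\hline
X+Y&\GL_m&1&0&\emptyset&\emptyset\\
L_{a,a}&\Symp_{2m}&1&2N&\emptyset&\emptyset\\
L_{\ii,\ii}&\Orth_{2m}&1&0&\emptyset&\emptyset\\
L_{1/a,a}&\Symp_{2m}&1&2N&(a)&\emptyset\\
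L_{1/a,1/a}&\Orth_{2m}&N-1-2l&N&(a,t,t^2,\dots,t^l)&(t)\text{ if }l\ge1,\text{ else }\emptyset
\end{array}
$$
Let $p,p'$ be the lengths of $\vec w,\vec w'$, and let $m=(N+2)n+p+p'$. Let $\chi$ be the irreducible character whose Weyl numerator has the exponents
$$
e+2i\quad(0\le i<Nn+p),\qquad e'+2Ni\quad(0\le i<2n+p').
$$
Then
$$
\chi(a\vec x,\,a^{-1}\vec x,\,t\vec y,\,t^2\vec y,\dots,t^{N-1}\vec y,\,-t\vec y,\,\vec w,\,-\vec w')
$$
equals $\DD_n[L]$ times a nonzero constant and a product of integer powers of monomials and binomials in the $x_i,y_j$.
\end{theorem}

\section{Determinant and Pfaffian identities}

The first lemma is standard.

\begin{lemma}\label{ranktwo}
Let $M$ be a skew-symmetric matrix of order $2n$. Let $M^{(i)}$ be the skew-symmetric matrix obtained from it by replacing $M_{ij}$ with $g_j$ for all $j\ne i$. Then
$$
\Pf(M_{ij}+f_ig_j-f_jg_i)=\Pf M+\sum_if_i\Pf M^{(i)}.
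$$
\end{lemma}

\begin{proof}
The Pfaffian of a $2$-form $\omega$ is the coefficient of $\omega^n/n!$, and $(f\wedge g)^2=0$. So the left side is an affine function of $f$. The identity is clear for $f=0$. For the $i$th unit vector it expresses linearity in the $i$th row and column.
\end{proof}

In the next lemma $a$ and $c$ are indeterminates, and $(L,\lambda)$ is one of the four pairs in Theorem~\ref{mac}. Let $\mathcal W_n$ be the space of those elements of $\mathcal M_\lambda$ which satisfy the following conditions.
\begin{itemize}
\item[(W)] For $n\ge2$, they vanish when $(X_1,X_2,X_3)=(z/t,z,tz)$.
\item[(B)] For $\lambda=\delta$, they vanish when $(X_1,X_2)$ is $(0,0)$ in type A, or $(c^2/t,c^2)$ in type C.
\end{itemize}
In type A, condition (B) follows from the degree conditions defining $\mathcal M_\delta$.

\begin{lemma}\label{wheel}
The space $\mathcal W_n$ is spanned by $\PP_n[L]$, and $\vec X^\lambda$ has coefficient $1$ in $\PP_n[L]$.
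\end{lemma}

\begin{proof}
Put $u_i=\br{X_i}$. The product $\Delta(\vec X)\PP_n[L]$ is an antisymmetric polynomial in the $u_i$. It is a signed sum over perfect matchings, in which a matched pair contributes $(u_i-u_j)L(X_i,X_j)$ and an unmatched pair contributes $Q(X_i,X_j)$. So $\PP_n[L]$ is a symmetric polynomial. In (W) we have $Q(X_1,X_2)=Q(X_2,X_3)=0$, and one of these two pairs is unmatched. In (B) of type C we have $Q(X_1,X_2)=L(X_1,X_2)=0$, since $L_{c,c}=[X]+[Y]-[c^2/t]-[c^2]$. This gives both vanishing properties.

In $u_1,\dots,u_l$, the factor in front of the Pfaffian has degree $\sum_{i\le l}(2n-i)$. An entry involving one of these variables has degree at most $0$, and at most $-1$ if $L=1$. Each matching uses at least $\lceil l/2\rceil$ such entries. Hence $\PP_n[L]\in\mathcal M_\lambda$. For $u_1\gg u_2\gg\cdots\gg1$, the entry $(i,j)$ with $i<j$ is asymptotic to $1/u_i$ if $L=1$, and to $1$ otherwise. The Pfaffian is then asymptotic to $1/(u_1u_3\cdots u_{2n-1})$ or to $1$. This gives the leading coefficient.

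We prove $\dim\mathcal W_n\le1$ by induction, with $\mathcal W_0$ the constants. Take $f\in\mathcal W_n$ and substitute $(X_1,X_2)=(z/a,az)$. The result is a polynomial in $\br z$ of degree at most $\lambda_1+\lambda_2$. By (W) it is divisible by
$$
\prod_{j\ge3}(\br z-\br{a^3X_j})(\br z-\br{a^{-3}X_j}).
$$
If $\lambda=\delta$, then (B) gives a further factor $z$ or $[z]-[c^2/a]$. The product of these factors has degree $\lambda_1+\lambda_2$, both in $\br z$ and in total. Thus the quotient $f'$ is independent of $z$ and satisfies the degree conditions for $(\lambda_3,\lambda_4,\dots)$. It inherits (W) and (B), so $f'\in\mathcal W_{n-1}$.

If $f'=0$, then $f$, as a polynomial in $u_1$, has the $2(2n-1)>\lambda_1$ roots $\br{t^{\pm1}X_j}$ with $j\ge2$. So $f=0$, and the linear map $f\mapsto f'$ is injective.
\end{proof}

The next lemma is Cauchy's determinant for $d=1$. For $d=2$ it is a form of the first identity in \cite[Theorem~3.3]{O}.

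\begin{lemma}\label{block}
For $1\le i\le n$, let $\alpha_i$ be a row vector of length $d$, let $\beta_i$ be a $(d-1)\times d$ matrix, and let $\xi_i,\eta_i$ be indeterminates. Let $T$ be the matrix of order $dn$ with $(i,k)$ block $\binom{\xi_i^{n-k}\alpha_i}{\eta_i^{n-k}\beta_i}$. Then
$$
\det T=(-1)^{\binom n2}\prod_{i<j}(\eta_i-\eta_j)^{d-2}\prod_{i,j}(\xi_i-\eta_j)\cdot
\det\left(\frac{\det\binom{\alpha_i}{\beta_j}}{\xi_i-\eta_j}\right)_{1\le i,j\le n}.
$$
\end{lemma}

\begin{proof}
Let $l_j(\xi)=\prod_{r\ne j}(\xi-\eta_r)/(\eta_j-\eta_r)$. Lagrange interpolation gives $T=T'\cdot\bigl((\eta_j^{n-k})\otimes I_d\bigr)$, where $T'$ has $(i,j)$ block $\binom{l_j(\xi_i)\alpha_i}{\delta_{ij}\beta_i}$. In the Laplace expansion of $\det T'$ by block columns, the $j$th block column must use all rows of $\beta_j$ and one row $\alpha_i$. Hence
$$
\det T=\prod_{i<j}(\eta_i-\eta_j)^d\,\det\Bigl(l_j(\xi_i)\det\tbinom{\alpha_i}{\beta_j}\Bigr).
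$$
Taking the common factors out of the rows and columns gives the result.
\end{proof}

\begin{proposition}\label{key}
Let $t^2$ have order $N\ge2$. Let $\vec w=(w_1,\dots,w_p)$ with $0\le p\le N-1$, and put $W(Z)=R(Z,\vec w)$. Let $L(X,Y)$ be the polynomial of degree at most $1$ in $\br X$ such that
\begin{equation}\label{values}
L(t^{\mp1}Y,Y)=(-1)^p\,W(t^{\pm1}Y).
\end{equation}
Write $\chi$ for $\GL$ in type A and for $\Symp$ in type C. Then
$$
\chi(\lambda(n,p);\vec X,\Omega\vec Y,\vec w)=G\,\DD_n[L].
$$
\end{proposition}

\begin{proof}
We may treat $\vec w$ as indeterminates. Put $\phi_e(Z)=Z^e$ in type A and $\phi_e(Z)=\sigma(Z^{e+1})/\sigma(Z)$ in type C. This is a monic polynomial of degree $e$ in $\br Z$. Let $e_1<e_2<\cdots$ be the nonnegative integers not congruent to $-1$ modulo $N$. With $m=(N-1)n+p$, Weyl's formula is
$$
\chi(\lambda(n,p);\vec Z)=\det\bigl(\phi_{e_{m+1-j}}(Z_i)\bigr)_{1\le i,j\le m}\big/\Delta(\vec Z).
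$$
We first prove the identity with $L$ defined as $\chi(\lambda(1,p);X,\Omega Y,\vec w)$, and then check that this $L$ satisfies (\ref{values}).

The span of the $\phi_{e_i}$ contains $\phi_0,\dots,\phi_{p-1}$ and is stable under multiplication by $\br{Z^N}$. Also $e_{i+N-1}=e_i+N$. For $1\le s\le N-1$, let $b_s$ be $\phi_{e_{p+s}}$ minus its remainder modulo $W$. By a unitriangular change of basis we may replace the columns by $b_s(Z)\br{Z^N}^k$ $(0\le k<n)$ and $\phi_{p-1},\dots,\phi_0$. Order the variables as $X_1,\Omega Y_1,\dots,X_n,\Omega Y_n,\vec w$. The numerator becomes $\Delta(\vec w)\det T$, where $T$ is as in Lemma~\ref{block} with
\begin{gather*}
d=N-1,\qquad\xi_i=\br{X_i^N},\qquad\eta_j=t^N\br{Y_j^N},\\
\det\tbinom{\alpha_i}{\beta_j}=L(X_i,Y_j)\,\Delta(X_i,\Omega Y_j,\vec w)/\Delta(\vec w).
\end{gather*}
The solutions of $\omega^N=t^N$ are $t$, $t^{-1}$ and the entries of $\Omega$. Therefore
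$$
\xi_i-\eta_j=Q(X_i,Y_j)R(X_i,\Omega Y_j),\qquad
\prod_{\omega^N=t^N}Q(\omega Y_i,Y_j)=(\eta_i-\eta_j)^2,
$$
and consequently
$$
R(\Omega Y_i,\Omega Y_j)=(\eta_i-\eta_j)^{N-4}Q(tY_i,Y_j)Q(Y_i/t,Y_j).
$$
Divide by the Weyl denominator and use $R(\Omega Y_i,X_j)=(-1)^NR(X_j,\Omega Y_i)$. The character becomes
$$
\DD_n[L]\prod_{i<j}\frac{(-1)^{N-1}(\eta_i-\eta_j)(\br{Y_i}-\br{Y_j})}{Q(tY_i,Y_j)Q(Y_i/t,Y_j)}=G\,\DD_n[L].
$$

Since $\lambda(1,p)=(1^p)$, the degree of $L$ in $\br X$ is at most $1$. Put $\vec Z=(X,\Omega Y,\vec w)$. Expanding the Vandermonde determinant $\Delta(Z,\vec Z)$ along its first row shows that $(-1)^pL$ is the coefficient of $\phi_{N-1}(Z)$ in $R(Z,\vec Z)$. For $e\not\equiv-1\pmod N$ we have $\sum_{\zeta^N=1}\phi_e(\zeta Z)/\phi_{N-1}(\zeta Z)=0$. As $R(Z,\vec Z)$ has degree at most $2N-2$, it follows that
$$
(-1)^pL(X,Y)=\frac1N\sum_{\zeta^N=1}\frac{R(\zeta Z,\vec Z)}{\phi_{N-1}(\zeta Z)}.
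$$
Take $X=t^{\mp1}Y$ and $Z=t^{\pm1}Y$. Then $(X,\Omega Y)$ lists the $\zeta Z$ with $\zeta\ne1$, so only the term $\zeta=1$ survives. Since $\prod_{\zeta\ne1}(\br Z-\br{\zeta Z})=N\phi_{N-1}(Z)$, we obtain (\ref{values}).
\end{proof}

Summing over rotations by roots of unity, as in the last step, is the idea behind Stroganov's functional equation \cite{Str}.

\section{Proofs}

\begin{proof}[Proof of Theorem~\ref{oo}]
Here $[t]=-1$ and $\kappa=3$, so
$$
M_{ij}-X_j+X_i=-X_iX_j(1+X_iX_j)M_{ij}.
$$
Setting $X_i=0$ turns $M_{ij}$ into $X_j$. Lemma~\ref{ranktwo} with $f_i=-1$ and $g_j=X_j$ therefore gives
$$
(-1)^nX_1\cdots X_{2n}\Pf\bigl((1+X_iX_j)M_{ij}\bigr)=\Pf M-\sum_i\Pf M\big|_{X_i=0}.
$$
Multiply by $F$ and apply (\ref{okO}) to every term. By Weyl's formula, $X_i^{n-1}\chi_{2n}(\vec X)$ takes the value $\chi_{2n-1}(\vec X^{(i)})$ at $X_i=0$. Moreover $F/(F|_{X_i=0})=\prod_{j\ne i}E_{ij}/(1-X_i/X_j)$. The theorem follows.
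\end{proof}

\begin{proof}[Proof of Theorem~\ref{oos}]
Let $S(\vec X)$ be the sum over $i$ in Theorem~\ref{oo}, divided by $\chi_{2n}(\vec X)$. Let $S$ be its limit as all $X_i\to1$. Theorem~\ref{kup} gives
\begin{equation}\label{count}
\#\ASM^{\rm OOS}_{4n}=(-1)^{n-1}(S-1)V_n^2.
\end{equation}

\emph{Step 1: $S$ is an interpolation coefficient.}
Put $u=[Z]$, $u_i=[X_i]$ and
$$
f(Z)=\frac{Z^{2-3n}}{1-Z^6}\prod_{j=1}^{2n}(1-Z^3X_j^3),\qquad H(u)=f(Z)+f(Z^{-1}).
$$
Then $(u^2-1)H(u)$ is a polynomial in $u$ and $\vec X$, and $H(u_i)=f(X_i)$. Since
$$
\frac{E_{ij}}{1-X_i/X_j}=\frac{1-X_i^3X_j^3}{X_i(u_i-u_j)},
$$
we have
$$
S(\vec X)=\frac1{\chi_{2n}(\vec X)}\sum_i\frac{H(u_i)\,\chi_{2n-1}(\vec X^{(i)})}{\prod_{j\ne i}(u_i-u_j)}.
$$
The Weyl numerator of $\chi_{2n}$ has the exponents $e=1,2,4,5,\dots,3n-2,3n-1$, and that of $\chi_{2n-1}$ omits the last one. Interpolate $H$ at $u_1,\dots,u_{2n}$ by a linear combination of the corresponding polynomials $\sigma(Z^e)/\sigma(Z)$. By Cramer's rule, $S(\vec X)$ is the coefficient belonging to $e=3n-1$.

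Written in divided differences, this linear system has determinant $\pm\chi_{2n}(\vec X)$, which is nonzero at $\vec X=(1,\dots,1)$. So we may pass to the limit, where the interpolation becomes agreement modulo $(u-2)^{2n}$. Put $\xi=Z^3=\exp\theta$ and $w=\xi-2+\xi^{-1}$. The limit of $\sigma(Z)H$ is
$$
\Psi=\frac{\sigma(Z)^2w^n}{\sigma(\xi)}=([\xi^{2/3}]-2)\,\psi,\qquad\text{where}\quad
\psi=w^{n-1}\frac{\xi-1}{\xi+1}=\frac{\sigma(\xi)\,w^{n-1}}{w+4}.
$$
Thus $\Psi=\sum_ec_e\sigma(\xi^{e/3})+O(\theta^{4n+1})$ with $c_{3n-1}=S$.

Let $\alpha=\frac23-n$ and $m=2n-1$, and put $\ell_r(s)=s(\alpha+s)_r(\alpha-s)_r$. The odd polynomial $\ell_m$ has degree $4n-1$. It vanishes at all the numbers $e/3$ except $n-\frac13=\alpha+m$. Its value there is
$$
\mathcal N=-(n-\tfrac13)(\tfrac13)_m\,m!=-2^m\,m!\,(\tfrac16)_n(\tfrac23)_n.
$$
Define $\Lambda(g)=\ell_m(d/d\theta)g|_{\theta=0}$. Then $\Lambda(\xi^s)=\ell_m(s)$, and $\Lambda$ kills even functions of $\theta$. Since $\psi$ is odd,
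\begin{equation}\label{split}
\mathcal N S=\tfrac12\Lambda(\Psi)=\Lambda(\xi^{2/3}\psi)-\Lambda(\psi).
\end{equation}

\emph{Step 2: the first term of (\ref{split}).}
For a polynomial $P(s)$ put
$$
I(P)=P(d/d\theta)\frac{\xi^\alpha}{1+\xi}\Big|_{\theta=0}.
$$
Then $I\bigl(P(s)+P(s+1)\bigr)=P(\alpha)$. The polynomial $P(s)=(2s-1)(\alpha+s-1)_{r+1}(\alpha-s)_{r+1}$ vanishes at $\alpha$ and satisfies
$$
P(s)+P(s+1)=4\ell_{r+1}(s)-4(r+1)(\alpha+r+\tfrac12)\ell_r(s).
$$
Starting from $I(\ell_0)=\frac12(\alpha-\frac12)$, we get $I(\ell_r)=\frac12r!\,(\alpha-\frac12)_{r+1}$.

Now $\xi^{2/3}\psi=\xi^\alpha\cdot\xi(\xi-1)^m/(\xi+1)$. Dividing $\xi(\xi-1)^m$ by $\xi+1$ gives a monic quotient of degree $m$ and the remainder $2^m$. As $\ell_m(\alpha+j)=0$ for $0\le j<m$, we obtain
\begin{equation}\label{first}
\Lambda(\xi^{2/3}\psi)=\mathcal N+2^mI(\ell_m)=\mathcal N+(-1)^n2^{m-1}m!\,\pi_n,
\qquad\pi_n=(\tfrac16)_n(\tfrac56)_n.
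\end{equation}

\emph{Step 3: the second term of (\ref{split}).}
The Pfaff--Saalsch\"utz formula \cite[\S2.2]{B} can be written
$$
(\alpha+s)_m(\alpha-s)_m=\sum_{r=0}^mC_r(1+s)_r(1-s)_r,\qquad
C_r=\binom mr(\alpha+r+1)_{m-r}(\alpha-1)_{m-r}.
$$
Hence $\ell_m(s)=\sum_r(-1)^r(2r+1)!\,C_r\binom{s+r}{2r+1}$. For positive integers $s$ we have the Chebyshev expansion $\sigma(\xi^s)=\sigma(\xi)\sum_r\binom{s+r}{2r+1}w^r$. Comparing the two gives $\Lambda(\sigma(\xi)w^r)=2(-1)^r(2r+1)!\,C_r$ for $r\le m$, and $0$ for $r>m$.

Expand $1/(w+4)$ in powers of $w$ and put $r=n-1+i$. With $B_i=\prod_{j=1}^i(j^2-\frac19)$, this yields
\begin{equation}\label{second}
\Lambda(\psi)=(-1)^{n-1}2^{m-1}m!\,\Sigma_n,
\end{equation}
where
$$
\Sigma_n=\sum_{i=0}^nU_n(i),\qquad U_n(i)=\frac{(-1)^{n-i}B_n\,(\frac12)_{n+i}}{B_i\,(n-i)!}.
$$
Equations (\ref{count})--(\ref{second}) combine to
\begin{equation}\label{almost}
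\#\ASM^{\rm OOS}_{4n}=V_n^2\,\frac{\pi_n+\Sigma_n}{2(\frac16)_n(\frac23)_n}.
\end{equation}

\emph{Step 4: summation.}
Set $U_n(i)=0$ for $i>n$, and put
$$
J(i)=\frac{(2n-\frac12)(i^2-\frac19)}{(n^2-\frac19)(n+i-\frac12)}\,U_n(i).
$$
For $0\le i\le n$ we have
$$
U_n(i)-(n-\tfrac56)(n-\tfrac16)U_{n-1}(i)=J(i)-J(i+1).
$$
Indeed, both sides equal
$$
U_n(i)\,\frac{(2n-\frac12)\bigl(n^2-\frac19-\frac{n-i}2\bigr)}{(n^2-\frac19)(n+i-\frac12)}.
$$
Summing over $i$ gives $\Sigma_n/\pi_n-\Sigma_{n-1}/\pi_{n-1}=J(0)/\pi_n=s_n$. Since $\Sigma_0=s_0=1$, we get $\Sigma_n=\pi_n\sum_{k=0}^ns_k$. Substituting this in (\ref{almost}) proves the formula.

\emph{Step 5: asymptotics.}
The very-well-poised summation \cite[\S4.4]{B} states that
$$
\sum_{k\ge0}(-1)^k\frac{a+2k}{a}\frac{(a)_k(b)_k(c)_k}{k!\,(1+a-b)_k(1+a-c)_k}
=\frac{\Gamma(1+a-b)\Gamma(1+a-c)}{\Gamma(1+a)\Gamma(1+a-b-c)}
$$
when the series converges. For $(a,b,c)=(-\frac12,\frac13,-\frac13)$ it gives $\sum_ks_k=2$, and the asymptotic formula follows.

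Put $\Theta_n=1+\sum_{k\le n}s_k$. By Stirling's series, $s_k$ has an asymptotic expansion $(-1)^kk^{-3/2}(c_0+c_1k^{-1}+\cdots)$ with $c_0\ne0$. Pairing consecutive terms of the tail gives an expansion to all orders
$$
\Theta_n=3+(-1)^nn^{-3/2}\bigl(\tfrac12c_0+c_1'n^{-1}+\cdots\bigr).
$$
Suppose there were a product formula, with step $d$ and $j$ iterations. We may assume that $d$ is even and $j\ge2$. The $j$th iterated ratio of $V_n^2(\frac56)_n/(\frac23)_n$ is rational, so that of $\Theta_n$ is rational on a residue class. By the expansion, its logarithm is asymptotic to a nonzero multiple of $n^{-3/2-j}$. This is impossible for a rational function.
\end{proof}

\begin{proof}[Proof of Theorems~\ref{mac} and \ref{allx}]
Put $q=t^{-3}$. In the case of $L_{c,c}$ put also $t_0=c^2/t$ and $t_1=c^{-2}$. We claim that $\mathcal H$ preserves $\mathcal W_n$. It preserves $\mathcal M_\lambda$, so we need only check (W), and (B) in type C. The coefficients of $\mathcal H$ have no poles at generic points of these two loci.

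Let $f\in\mathcal W_n$ and $(X_1,X_2,X_3)=(z/t,z,tz)$. Then $f$ vanishes, and so does $T_i^{\pm1}f$ for $i\ge4$. The coefficients of $T_1$ and $T_2^{-1}$ contain the factor $tX_1-X_2=0$. Those of $T_2$ and $T_3^{-1}$ contain $tX_2-X_3=0$. The remaining shifts $T_3$ and $T_1^{-1}$ produce the triples $(z/t,z,z/t^2)$ and $(t^2z,z,tz)$, at which $f$ vanishes by (W) and symmetry. So $\mathcal Hf$ satisfies (W).

For (B), let $(X_1,X_2)=(t_0,tt_0)$. The coefficients of $T_1$ and $T_2^{-1}$ vanish as before. That of $T_1^{-1}$ contains $1-t_0/X_1=0$, and that of $T_2$ contains $1-t_1X_2=0$. All other terms vanish because $f$ satisfies (B). This proves the claim.

By Lemma~\ref{wheel}, $\PP_n[L]$ is a monic eigenvector of $\mathcal H$ in $\mathcal M_\lambda$. The triangular recursion for $P_\lambda$ and $K_\lambda$ divides only by the differences $d_\lambda-d_\mu$. It remains to show that these stay nonzero for $\mu\ne\lambda$, since the specialization then exists and is the only monic eigenvector.

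Put $b_i=3\mu_i+i$. The specialized $d_\mu$ determines the multiset $\{b_i\}$; in type C, set $t_2=0$ to see this. Since $\mu$ is a partition,
$$
b_{i+1}\le b_i+1,\qquad b_{i+1}\equiv b_i+1\pmod 3.
$$
Suppose that $d_\mu=d_\lambda$. For $\lambda=\delta$ the multiset is an arithmetic progression with difference $2$, so $(b_i)$ must list it in decreasing order. For $\lambda=\nu$ it consists of the pairs $\{6n-4k-1,\,6n-4k\}$ with $1\le k\le n$. The inequality forces $(b_i)$ to visit these pairs in decreasing order, and the congruence fixes the order within each pair. In both cases $\mu=\lambda$.

This proves Theorem~\ref{mac}. Theorem~\ref{allx} follows from it and Theorem~\ref{kup}.
\end{proof}

\begin{proof}[Proof of Theorems~\ref{roots} and \ref{cyclo}]
Part (3) is Proposition~\ref{key} with $p=0$. For (2), take $p=k$ and $\vec w=(0,\dots,0)$; zero arguments can be deleted from a Schur function. Since $t^{\pm k}=a^Na^{\mp1}$, the function $\gamma Y^{k-1}(X+Y)$ satisfies (\ref{values}).

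For (1), write $Y=y^2$. Direct expansion gives
\begin{equation}\label{Lvalue}
L_{b,c}(Y/t,Y)=[a]\,\sigma(y/b)\,\sigma(cy/a).
\end{equation}
For $\vec w=(b^2t,b^2t^3,\dots,b^2t^{2p-1})$ we have
$$
W(tY)=\prod_{i=0}^{p-1}\sigma(y/bt^i)\sigma(ybt^{i+1})
=\sigma(y/b)\,\sigma(ybt^p)\prod_{i=1}^{p-1}([Y]-[b^2t^{2i}]).
$$
As $c/(abt^p)=\pm1$, the function $h(Y)L_{b,c}(X,Y)$ satisfies one of the equations (\ref{values}). The other follows on replacing $Y$ by $Y^{-1}$. This proves Theorem~\ref{roots}.

For Theorem~\ref{cyclo}, note that $2-[t]=\kappa$ and $2-[t^2]=x\kappa$. So at $\vec Y=(1,\dots,1)$,
$$
G^A=\Bigl(\frac{\varepsilon N}{x\kappa}\Bigr)^{\binom n2},\qquad
G^C=\Bigl(\frac{\varepsilon N^2}{x^2\kappa^2}\Bigr)^{\binom n2}.
$$
If $t$ has order $N=2k+1$, then $\varepsilon=1$, $\gamma^2x=1$ and $\prod_{i=0}^{k-1}(2-[t^{2i+1}])=N$. Part (1) applies to $b=c$ with $p=k$. It has $h(1)=\gamma N/\kappa$ for $b=a$, and $h(1)=\gamma N/(x\kappa)$ for $b=a^{-1}$. Inserting these values in Theorem~\ref{kup} gives the four formulae.
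\end{proof}

\begin{proof}[Proof of Theorem~\ref{converse}]
Sufficiency follows from Theorem~\ref{roots}. For necessity, assume (\ref{shape}). Let $\Omega$ have $d-2$ entries and $\vec w$ have $p$ entries. Put
$$
\psi(X,Y)=Q(X,Y)R(X,\Omega Y),\qquad\vartheta(X,Y)=L(X,Y)R(X,\Omega Y).
$$
Multiply (\ref{shape}) by the factors of the Weyl denominator that involve some $X_i$. Up to a factor depending only on $\vec y$, the right side becomes $\det(f_j(X_i))$, where
$$
f_j(X)=h_1(X)\,\vartheta(X,Y_j)\prod_{l\ne j}\psi(X,Y_l)
$$
and $h_1$ is a nonzero rational function of $X^{1/2}$. The $f_j$ are linearly independent, because the functions $L(X,Y_j)/Q(X,Y_j)$ have nonempty disjoint sets of poles.

By Weyl's formula, the left side lies, as a function of $X_1$, in the span of $(d-1)n+p$ functions $X_1^e$ in type A, or $X_1^e\pm X_1^{-e}$ in type C. Specializing $X_2,\dots,X_n$ shows that $f_1$ lies in the same span. So $f_1$ is a Laurent polynomial in $X^{1/2}$ and $\vec Y$.

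Let a star denote the homogeneous component of highest total degree in $X$ and $\vec Y$. For some $r$, we have
$$
f_1^*=\mathrm{const}\cdot X^r\vartheta^*(X,Y_1)\prod_{l\ge2}\psi^*(X,Y_l).
$$
In type C, $h_1(X)\vartheta(X,Y_1)$ is a Laurent polynomial that is invariant up to sign under $X\mapsto X^{-1}$, so $r\ge1-d$. In both types, therefore, $f_1^*$ contains at most $(d-1)n+p+d$ different powers of $X$.

Let $\mathcal S$ and $\mathcal T$ be the sets of exponents in $\psi^*(X,1)$ and $\vartheta^*(X,1)$. Then $0,d\in\mathcal S$. The $Y_l$ are independent, so no cancellation occurs, and the exponents of $X$ in $f_1^*$ form the sumset $r+\mathcal T+\mathcal S+\dots+\mathcal S$ with $n-1$ copies of $\mathcal S$. Let $d_0=\gcd\mathcal S$, and suppose that $\mathcal T$ meets every class modulo $d_0$. Adding $d$ copies of $\mathcal S$ then reaches every class modulo $d$. Adding $0$ or $d$ from each remaining copy produces at least $d(n-d)$ exponents. This is a contradiction for large $n$.

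Thus $\mathcal T$ misses a class modulo $d_0$. Since $\psi^*(X,1)$ is a polynomial in $X^{d_0}$, the Taylor coefficients of
$$
\frac{\vartheta^*(X,1)}{\psi^*(X,1)}=\frac{L^*(X,1)}{1-[t]X+X^2}
$$
vanish on that class. The coefficient of $X^j$ is $\sigma(t^{j+1})/\sigma(t)$ for $L=1$. It is $\sigma(at^jc/b)/\sigma(a)$ for $L_{b,c}$, and the same with $b=c$ for $X+Y$. Vanishing at $j$ and $j+d_0$ gives $t^{2d_0}=1$. In the last two cases it also gives $(c/b)^2=t^{-2j-1}$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{even}]
Call a factor of the kind allowed in the theorem \emph{elementary}. The Weyl denominator is elementary. The numerator is $\det(\mu_r(z))$, where $z$ runs over the arguments of $\chi$, $r$ runs over the exponents, and $\mu_r(z)$ is $z^r$, $\sigma(z^r)$ or $[z^r]$ according to the group.

The first family of columns spans $\mu_e(z)$ times the polynomials in $\br{z^2}$ of degree less than $Nn+p$. The second spans $\mu_{e'}(z)$ times the polynomials in $\br{z^{2N}}$ of degree less than $2n+p'$. The two families have opposite parity in $z$. Every function $g$ in the second satisfies $g(tz)=s\,g(z)$, where $s=t^{e'}=\pm1$. If $a$ occurs in $\vec w$, then also $g(a)=0$.

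Perform the following row operations.
\begin{enumerate}
\item For $z=ty_j$ and for $z$ in $\vec w'$, replace the rows of $z$ and $-z$ by their half-sum and half-difference. Each new row is supported on one family.
\item Use the new rows supported on the second family to clear that family from the other rows $t^ky_j$ and from the rows of $\vec w$.
\item Subtract $s$ times the row of $x_i/a$ from the row of $ax_i$.
\end{enumerate}
The matrix is now block triangular. The block of the second family has the rows $z=x_i/a$, $z=ty_j$ and $z\in\vec w'$. Its determinant is a nonzero constant times $\prod\mu_{e'}(z)$ times the Vandermonde determinant of the $\br{z^{2N}}$. So it is elementary.

In the block of the first family, put $\rho(z)=\mu_e(z)\prod_r(\br{z^2}-\br{w_r^2})$ and replace the $n$ columns of highest degree by
$$
f_j(z)=\frac{\rho(z)}{\br{z^2}-\br{Y_j}}\prod_{r=1}^n(\br{z^{2N}}-\br{Y_r^N})\qquad(1\le j\le n).
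$$
This multiplies the determinant by a nonzero constant times $\Delta(\vec Y)$. The $f_j$ vanish at all $t^ky_r$ with $1\le k<N$ and on $\vec w$. These rows therefore split off another elementary determinant of Vandermonde type. What remains is $\prod_{i,j}(-\br{X_i^N}-\br{Y_j^N})$ times
\begin{equation}\label{last}
\det\left(\frac{\rho(ax_i)}{\br{tX_i}-\br{Y_j}}-\frac{s\,\rho(x_i/a)}{\br{X_i/t}-\br{Y_j}}\right)_{1\le i,j\le n}.
\end{equation}
For the five rows of the table, $\rho(z)$ is a constant multiple of
$$
z,\qquad\sigma(z),\qquad[z],\qquad\sigma(z)\sigma(az)\sigma(z/a),\qquad
\frac{\sigma(z^N)\sigma(az)\sigma(z/a)}{\sigma(z)}.
$$
The ratio $L(X_i,tX_i)/L(X_i,X_i/t)$ is $t$ for $X+Y$. By (\ref{Lvalue}) it is
$$
\frac{\sigma(ax_i/b)\,\sigma(cx_i)}{\sigma(bx_i/a)\,\sigma(x_i/c)}
$$
for $L_{b,c}$. In each of the five cases it equals $\rho(ax_i)/(s\rho(x_i/a))$.

Over the common denominator $Q(X_i,Y_j)$, the entry of (\ref{last}) has a numerator of degree at most $1$ in $\br{Y_j}$. Comparing values at $Y_j=t^{\pm1}X_i$ shows that the entry is
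$$
\frac{(\br{X_i/t}-\br{tX_i})\,\rho(ax_i)}{L(X_i,tX_i)}\cdot\frac{L(X_i,Y_j)}{Q(X_i,Y_j)}.
$$
Hence (\ref{last}) is an elementary multiple of $\DD_n[L]$.
\end{proof}

\section{Discussion}

The curve $q=t^{-3}$ offers an explanation of the special role of the weights $x=1,2,3$: they correspond to $q=1$, $q=t$ and $q=-1$. Comparing Theorem~\ref{mac} with \cite[Theorem~2.5]{O} shows that $P_\nu$ and $P_\delta$ become single Schur functions at $x=2$ and products of two Schur functions at $x=1$.

Three questions are left open. First, we have no analogue of Theorems~\ref{mac} and \ref{roots} for $A_{\rm O}$ and $A^{(2)}_{\rm OO}$. Second, the elementary factor in Theorem~\ref{even} can vanish when the spectral parameters tend to $1$. That theorem then gives the $x$-enumeration only as a limit, and a direct character value would be preferable. Third, Theorem~\ref{converse} covers formulae in which each $X_i$ occurs once. We do not know whether repeated occurrences allow a character formula, uniform in $n$, when $a$ is not a root of unity.

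\end{document}
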